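\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Sp}{{\rm Sp}_\chi}
\newcommand{\dom}{{\rm dom}}
\newcommand{\V}{{\bf V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Many characters of ultrafilters without extenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Garti, Magidor and Shelah: a supercompact cardinal $\lambda$ can be made singular so that every member of a given set of regular cardinals above $\lambda$ is the character of a uniform ultrafilter on $\lambda$. The proof uses ordinary Prikry forcing and collapses no cardinal above $\lambda$. \newline
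Nous donnons une d\'emonstration courte, sans extenseurs, d'un th\'eor\`eme de Garti, Magidor et Shelah sur les caract\`eres des ultrafiltres uniformes sur un cardinal singulier.
\end{abstract}

\maketitle

\section{introduction}

The aim of this note is to simplify the construction of a singular cardinal which carries uniform ultrafilters of many different characters. Here an ultrafilter on $\lambda$ is uniform when it contains no set of size less than $\lambda$, and $A\subseteq^*B$ stands for $|A\setminus B|<\lambda$. We fix the terminology first.

\begin{definition}
\label{characters} Bases and characters. \newline
Suppose that $U$ is a uniform ultrafilter on $\lambda$.
\begin{enumerate}
\item [$(\aleph)$] A family $\mathcal{B}\subseteq U$ is a base of $U$ iff $(\forall X\in U)(\exists B\in\mathcal{B})(B\subseteq^*X)$.
\item [$(\beth)$] The character $\Ch(U)$ is the least size of such a family.
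\item [$(\gimel)$] $\Sp(\lambda)$ collects the characters of all the uniform ultrafilters on $\lambda$.
\end{enumerate}
\end{definition}

Garti and Shelah \cite{GS} showed that $\lambda^+$ may belong to $\Sp(\lambda)$ when $\lambda$ is a singular strong limit cardinal and $2^\lambda$ is large. The main theorem of Garti, Magidor and Shelah \cite{GMS} (Theorem 2.8 of the arXiv version) produces many characters at once. It assumes that $\lambda$ is supercompact, that $\langle\chi_i:i<i(*)\rangle$ is an increasing sequence of regular cardinals above $\lambda$, and that for each $i$ there is a measurable $\mu_i\geq\chi_i$. It concludes that one can force $\{\chi_i:i<i(*)\}\subseteq\Sp(\lambda)$. In the extension, $\lambda$ is a strong limit cardinal of countable cofinality.

The proof in \cite{GMS} has four components. The first is the extender-based Prikry forcing, with its Prikry property and its preservation of cardinals. The second is an analysis of the scales added by this forcing. The third turns a pair of scales into an ultrafilter of character $\mu_i^+$, and the fourth is an Easton product which collapses each $\mu_i^+$ to $\chi_i$. Cummings and Morgan \cite{CM} reach uncountable cofinality along similar lines, with an extender-based Radin forcing and a harder analysis of scales.

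We shall use none of these components. Let us explain the idea. The characters are arranged while $\lambda$ is still measurable. We add a generic function $c$ into $2$, by conditions of size $\lambda$, and for each regular $\chi$ we take a normal measure which codes $c\rest\chi$. Each member of this measure is forced into it by a single condition. Fewer than $\chi$ conditions cannot determine $c\rest\chi$, so the character is at least $\chi$. An iteration of Mathias forcing ensures that the sets forced in by any one condition have $\lambda^+$ generators, so the character is at most $\chi$. Finally, ordinary Prikry forcing carries the character of every normal measure over to the singular $\lambda$.

The measurables $\mu_i$ become superfluous. Since nothing above $\lambda$ is collapsed, we also need no spacing between the $\chi_i$-s (in \cite{CM} the theorem is quoted with the proviso $\mu_i<\chi_{i+1}$). The original proof has two by-products, outside the statement of the theorem, which ours lacks: it preserves the GCH below $\lambda$, and, as noted in \cite{CM}, it works when $\lambda$ is merely strong.

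Several ideas are borrowed. The closest work is that of Brendle and Shelah \cite[Sections 5 and 6]{BS}, who force many characters on $\omega$. From them we take the idea of multiplying an iteration by a closed forcing, and assembling an ultrafilter from filters along the generic set. Small bases obtained by iterating Mathias forcing go back to Kunen on $\omega$, and to unpublished work of Carlson and Woodin on a supercompact cardinal; see \cite{BCGHP} for this history and for a normal measure with a base of prescribed shape. Our master condition, and the cutting of a long iteration at a suitable point, adapt the method of D\v{z}amonja and Shelah \cite{DS}, as applied in \cite{GS2} and \cite{BT}. Gluing intervals by an ultrafilter on $\omega$ comes from \cite{GS}. What we add is that the filters can simply be read off a name for a measure, and that no scales are needed for passing to the Prikry extension.

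We follow the Jerusalem convention, so in $p\leq q$ the stronger condition is $q$. A nice name always means a nice name for a subset of $\lambda$. Three classical results will be quoted.
\begin{enumerate}
\item [$(a)$] (Laver \cite{La}.) If $\lambda$ is supercompact, then after some forcing of size $\lambda$ it is indestructible, i.e., supercompact in every extension by a $\lambda$-directed closed forcing.
\item [$(b)$] (Easton's lemma, see \cite[Chapter 15]{Je}.) If $\PP$ is $\lambda^+$-cc and $\CC$ is $\lambda^+$-closed, then $\PP$ is $\lambda^+$-cc in $\V^{\CC}$, and every subset of $\lambda$ in $\V^{\PP\times\CC}$ lies in $\V^{\PP}$.
\item [$(c)$] (Prikry, see \cite[Section 1.1]{Gi}.) Prikry forcing with a normal measure $D$ on $\lambda$ is $\lambda^+$-cc and adds no bounded subset of $\lambda$. For each stem $s$, every statement is decided by some condition $(s,C)$. The generic $\omega$-sequence is cofinal in $\lambda$, and every member of $D$ contains a tail of it. A condition $(s,C)$ is in the generic set iff the sequence begins with $s$ and continues inside $C$.
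\end{enumerate}
Section 2 of \cite{GMS} starts from the GCH above $\lambda$, which we take to mean $2^\nu=\nu^+$ for all $\nu\geq\lambda$. In that setting nothing else is quoted, and our proof ends with Theorem \ref{mt}. As the GCH is not mentioned in the statement of the theorem, we append Claim \ref{nogch}, which shows that it is dispensable.

\section{Filling the spectrum}

Until the end of Theorem \ref{many} we assume that $\lambda$ is indestructibly supercompact, and that $\theta>\lambda$ satisfies $\theta^\lambda=\theta$ and $2^\theta=\theta^+$. Under the GCH above $\lambda$, any regular $\theta>\lambda$ will do. Our first forcing is the usual iteration of Mathias forcing, written out explicitly.

\begin{definition}
\label{iteration} The iteration. \newline
We define $\PP_\alpha$ for $\alpha\leq\theta^+$, and a set $\Phi_\alpha$ of nice $\PP_\alpha$-names for $\alpha<\theta^+$, by recursion. We let $\PP=\PP_{\theta^+}$.
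\begin{enumerate}
\item [$(\aleph)$] A condition $p\in\PP_\alpha$ is a function with $\dom(p)\in[\alpha]^{<\lambda}$ and with values $p(\beta)=(\eta^p_\beta,x^p_\beta)\in{}^{<\lambda}2\times[\Phi_\beta]^{<\lambda}$.
\item [$(\beth)$] $p\leq q$ iff $\dom(p)\subseteq\dom(q)$ and for every $\beta\in\dom(p)$:
\begin{enumerate}
\item $\eta^p_\beta\trianglelefteq\eta^q_\beta$ and $x^p_\beta\subseteq x^q_\beta$,
\item if $\zeta\geq\ell g(\eta^p_\beta)$, $\eta^q_\beta(\zeta)=1$ and $\dot X\in x^p_\beta$, then $q\rest\beta\Vdash\zeta\in\dot X$.
\end{enumerate}
\item [$(\gimel)$] $\Phi_\alpha=\emptyset$ for $\alpha<\theta$, and every set of at most $\theta$ nice $\PP$-names equals $\Phi_\alpha$ for some $\alpha\in[\theta,\theta^+)$.
\end{enumerate}
\end{definition}

If $p\rest\alpha\leq q\in\PP_\alpha$ then $q\cup(p\rest[\alpha,\theta^+))$ is above $p$ and $q$, so $\PP_\alpha$ is a complete subforcing of $\PP$. By the union of a set of conditions we mean the result of uniting the domains and, at each coordinate, the sequences $\eta$ and the sets $x$. The union $r$ of a directed set of fewer than $\lambda$ conditions is an upper bound. Indeed, $p\rest\beta\leq r\rest\beta$ for all $p$ in the set, by induction on $\beta$, since each digit of $r$ occurs in a member of the set which is above $p$. Among $\lambda^+$ conditions there are $\lambda^+$ many whose domains form a $\Delta$-system and whose sequences $\eta$ are the same on the root, and any two of these are bounded by their union. Thus each $\PP_\alpha$ is $\lambda$-directed closed and $\lambda^+$-Knaster.

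It follows inductively that for $\alpha<\theta^+$ there are at most $\theta$ conditions in $\PP_\alpha$ and at most $\theta$ nice $\PP_\alpha$-names. Any $\theta$ nice $\PP$-names are $\PP_\alpha$-names for some $\alpha<\theta^+$. As $2^\theta=\theta^+$, the usual bookkeeping achieves $(\gimel)$.

Given a generic $G\subseteq\PP$, let $G_\alpha=G\cap\PP_\alpha$, let $\eta_\alpha$ be the union of the $\eta^p_\alpha$ for $p\in G$, and let $A_\alpha=\{\zeta:\eta_\alpha(\zeta)=1\}$. One may always append zeros to $\eta^p_\alpha$, or add a member of $\Phi_\alpha$ to $x^p_\alpha$. Hence $\eta_\alpha\in{}^\lambda2$, and
$$
A_\alpha\subseteq^*\dot X[G]\quad\text{for every }\dot X\in\Phi_\alpha.
$$
Some of the sets $A_\alpha$ are bounded, which does no harm.

Under the GCH above $\lambda$, our second forcing is just Cohen forcing: all the partial functions from $\theta$ to $2$ of size at most $\lambda$. We record the features that will be used.

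\begin{definition}
\label{coding} Coding forcing. \newline
Let $\CC$ be a set of partial functions from $\theta$ to $2$, each of size at most $\lambda$, ordered by inclusion. Let $\CC_\chi=\{t\in\CC:\dom(t)\subseteq\chi\}$. We call $\CC$ a coding forcing iff:
\begin{enumerate}
\item [$(\aleph)$] $\CC$ contains the finite functions, and is closed under restrictions and under unions of fewer than $\lambda$ functions which pairwise agree.
\item [$(\beth)$] $\CC_\chi$ has a dense subset of size at most $\chi$, for every regular $\chi\in(\lambda,\theta]$.
\item [$(\gimel)$] For every $\alpha\leq\theta^+$, the product $\PP_\alpha\times\CC$ preserves cofinalities and adds the same subsets of $\lambda$ as $\PP_\alpha$.
\end{enumerate}
\end{definition}

For Cohen forcing under the GCH above $\lambda$, clause $(\aleph)$ is clear and $(\beth)$ holds since $\chi^\lambda=\chi$. Clause $(\gimel)$ follows from Easton's lemma, as this forcing is $\lambda^+$-closed and $\lambda^{++}$-cc.

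Fix a coding forcing $\CC$, and let $G\times K\subseteq\PP\times\CC$ be generic. Put $c=\bigcup K:\theta\to2$ and $K_\chi=K\cap\CC_\chi$. By $(\aleph)$, $\CC_\chi$ is a $\lambda$-directed closed factor of $\CC$.

\begin{claim}
\label{measure} A measure which codes $c\rest\chi$. \newline
Let $\chi\leq\theta$. In $\V[G][K_\chi]$ there is a normal measure $U$ on $\lambda$ such that:
\begin{enumerate}
\item [$(a)$] If $\xi<\chi$, then $A_\xi\in U$ iff $c(\xi)=1$.
\item [$(b)$] If $\theta\leq\alpha<\theta^+$ and $\dot X[G]\in U$ for every $\dot X\in\Phi_\alpha$, then $A_\alpha\in U$.
\end{enumerate}
\end{claim}

\pf
Work in $\V[G][K_\chi]$, where $\lambda$ is supercompact. Let $j$ be an elementary embedding of this universe into a model $M$ closed under $\theta^+$-sequences, with critical point $\lambda$ and $j(\lambda)>\theta^+$. Forcing with $j(\PP)$ is understood over $M$'s version of $\V$. By elementarity and the closure of $M$, every directed subset of $j(\PP)$ of size at most $\theta^+$ is bounded by its union. Let $r_0$ be the union of $j''G$. Then $\dom(r_0)=j''\theta^+$ and
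$$
r_0(j(\alpha))=(\eta_\alpha,j''\Phi_\alpha).
$$
Each $\eta_\alpha$ has length $\lambda$, so the digit in place $\lambda$ is still to be chosen.

We choose these digits one by one, defining an increasing sequence $\langle r_\alpha:\alpha\leq\theta^+\rangle$ in $j(\PP)$ such that $r_\alpha$ agrees with $r_0$ from the coordinate $j(\alpha)$ onwards. At limit stages take unions. Given $r_\alpha$, extend $r_\alpha\rest j(\alpha)$, in at most $\theta$ steps, to some $q\in j(\PP_\alpha)$ which decides $\lambda\in j(\dot X)$ for every $\dot X\in\Phi_\alpha$. If $\alpha<\chi$, let $\ell_\alpha=c(\alpha)$. If $\alpha\geq\chi$, let $\ell_\alpha=1$ when all these decisions are positive, and $\ell_\alpha=0$ otherwise. Obtain $r_{\alpha+1}$ from $r_\alpha$ by replacing $r_\alpha\rest j(\alpha)$ with $q$, and appending $\ell_\alpha$ to $\eta_\alpha$ at the coordinate $j(\alpha)$. Whenever $\ell_\alpha=1$, the condition $q$ forces $\lambda$ into every member of $j''\Phi_\alpha$ (recall that $\Phi_\alpha=\emptyset$ for $\alpha<\chi$). Hence $r_\alpha\leq r_{\alpha+1}$.

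Let $r=r_{\theta^+}$, and set
$$
U=\{\dot X[G]:\dot X\text{ is a nice $\PP$-name and }r\Vdash\lambda\in j(\dot X)\}.
$$
Since $r$ bounds $j''G$, if $\V[G]\models\varphi(\tau[G])$ for a name $\tau$, then $r\Vdash\varphi(j(\tau))$. As $\lambda$ is the critical point of $j$, it follows that membership in $U$ is independent of the chosen name, that $U$ is a proper filter containing the co-bounded sets, and that $U$ is closed under diagonal intersections of sequences from $\V[G]$. Every nice name belongs to some $\Phi_\alpha$, so $U$ measures all the subsets of $\lambda$ in $\V[G]$. By \ref{coding}$(\gimel)$, $K_\chi$ adds no subsets of $\lambda$, and hence no $\lambda$-sequences of such sets. So $U$ is a normal measure in $\V[G][K_\chi]$. Finally, $A_\alpha\in U$ iff $\ell_\alpha=1$, which gives $(a)$ and $(b)$.

\qedref{measure}

We now cut the iteration at a point of cofinality $\lambda^+$.

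\begin{theorem}
\label{many} Many characters at a measurable cardinal. \newline
There is $\delta<\theta^+$ such that $\PP_\delta\times\CC$ forces every regular $\chi\in(\lambda,\theta]$ to be the character of a normal measure on $\lambda$.
\end{theorem}

\pf
For each such $\chi$ fix a $\PP\times\CC_\chi$-name $\dot U_\chi$ for a measure $U_\chi$ as in Claim \ref{measure}. For $t\in\CC_\chi$ define, in $\V[G]$,
$$
F_{\chi,t}=\{X\subseteq\lambda:t\Vdash_{\CC_\chi}X\in\dot U_\chi\}.
$$
These filters are closed upwards under $\subseteq^*$, they grow with $t$, and $U_\chi=\bigcup\{F_{\chi,t}:t\in K_\chi\}$. They have two further properties:
\begin{enumerate}
\item [$(*)_1$] If $\xi\in\chi\setminus\dom(t)$, then neither $A_\xi$ nor $\lambda\setminus A_\xi$ belongs to $F_{\chi,t}$.
\item [$(*)_2$] If $\langle X_i:i<\theta\rangle\in\V[G]$ is a sequence of members of $F_{\chi,t}$, then some $B\in F_{\chi,t}$ satisfies $B\subseteq^*X_i$ for every $i<\theta$.
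\end{enumerate}
The first follows from \ref{measure}$(a)$, since $t$ can be extended by either value at $\xi$. For the second, take in $\V$ a sequence of nice names for the $X_i$-s, and $\alpha\geq\theta$ such that $\Phi_\alpha$ is its range. By \ref{measure}$(b)$, $t$ forces $A_\alpha\in\dot U_\chi$, so $B=A_\alpha$ works.

Return to $\V$. For every pair $(\chi,t)$ and every nice $\PP$-name $\dot X$, choose a maximal antichain of conditions in $\PP$ which decide $\dot X\in\dot F_{\chi,t}$. For $\alpha<\theta^+$ there are at most $\theta$ subsets of $\lambda$ in $\V[G_\alpha]$. So by $(*)_2$ we can choose a nice name for a set $B_{\chi,t,\alpha}\in F_{\chi,t}$ which is almost included in every member of $F_{\chi,t}\cap\V[G_\alpha]$.

There are at most $\theta$ pairs $(\chi,t)$, and $\PP$ is $\lambda^+$-cc. Hence there is an increasing sequence $\langle\alpha_\varepsilon:\varepsilon<\lambda^+\rangle$ in $[\theta,\theta^+)$ with the following property: the antichains chosen for the nice $\PP_{\alpha_\varepsilon}$-names are contained in $\PP_{\alpha_{\varepsilon+1}}$, and the names chosen for the sets $B_{\chi,t,\alpha_\varepsilon}$ are $\PP_{\alpha_{\varepsilon+1}}$-names. Let $\delta$ be its supremum.

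By the chain condition, each subset of $\lambda$ in $\V[G_\delta]$ has a nice $\PP_{\alpha_\varepsilon}$-name for some $\varepsilon$. Therefore the filters $F_{\chi,t}\cap\V[G_\delta]$ and the sets $B_{\chi,t,\alpha_\varepsilon}$ are computed from $G_\delta$, uniformly in their indices. Consequently
$$
W_\chi=U_\chi\cap\V[G_\delta]=\bigcup\{F_{\chi,t}\cap\V[G_\delta]:t\in K_\chi\}
$$
belongs to $\V[G_\delta][K]$. It is a normal measure there, because all the subsets of $\lambda$ in this model, and all the $\lambda$-sequences of them, lie in $\V[G_\delta]$. We compute its character in $\V[G_\delta][K]$.

Let $T\in\V$ be dense in $\CC_\chi$, with $|T|\leq\chi$. The sets $B_{\chi,t,\alpha_\varepsilon}$ for $t\in K\cap T$ and $\varepsilon<\lambda^+$ form a base of $W_\chi$. Thus $\Ch(W_\chi)\leq\chi$.

Suppose that $\mathcal{B}$ is a base of size less than $\chi$. For each $B\in\mathcal{B}$ pick $t_B\in K_\chi$ with $B\in F_{\chi,t_B}$. As $|\mathcal{B}|\cdot\lambda<\chi$, some $\xi<\chi$ lies in no $\dom(t_B)$. One of $A_\xi$ and $\lambda\setminus A_\xi$ is in $W_\chi$, so it almost includes some $B\in\mathcal{B}$. It then belongs to $F_{\chi,t_B}$, contradicting $(*)_1$.

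\qedref{many}

It remains to change the cofinality of $\lambda$. The next claim applies to any measurable cardinal.

\begin{claim}
\label{prikry} Characters survive Prikry forcing. \newline
Let $D$ and $W$ be normal measures on $\lambda$, and $\Ch(W)=\chi>\lambda$. \newline
Then Prikry forcing with $D$ forces $\chi\in\Sp(\lambda)$.
\end{claim}

\pf
Let $\langle\kappa_n:n<\omega\rangle$ be the Prikry sequence, and $I_n$ the open interval $(\kappa_n,\kappa_{n+1})$. We begin with two observations:
\begin{enumerate}
\item [$(a)$] If $B$ is an unbounded subset of $\lambda$ from the ground model, then $|B\cap I_n|=\kappa_{n+1}$ for almost every $n$.
\item [$(b)$] For every $X\subseteq\lambda$ in the extension there is $A\in W$ such that, for almost every $n$, the set $A\cap I_n$ is included in $X$ or disjoint from $X$.
\end{enumerate}
For $(a)$, the infinite cardinals $\kappa<\lambda$ with $|B\cap\kappa|=\kappa$ form a club, which is in $D$.

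For $(b)$, let $\dot X$ name $X$. For each stem $s$ and each $\zeta<\lambda$ choose a condition $(s,C_{s,\zeta})$ which decides $\zeta\in\dot X$. For each $s$ choose $Z_s\in W$ such that the decision is the same for all $\zeta\in Z_s$. By normality,
\begin{align*}
C&=\{\kappa<\lambda:\kappa\in C_{s,\zeta}\text{ for all stems }s\subseteq\kappa\text{ and all }\zeta<\kappa\}\in D,\\
A&=\{\zeta<\lambda:\zeta\in Z_s\text{ for all stems }s\subseteq\zeta\}\in W.
\end{align*}
Let $n$ be so large that $\kappa_m\in C$ for every $m>n$, and let $s=\{\kappa_0,\ldots,\kappa_n\}$. If $\zeta\in I_n$ then $(s,C_{s,\zeta})$ is in the generic set, so its decision is correct. Since $A\cap I_n\subseteq Z_s$, we have $(b)$.

Fix a non-principal ultrafilter $E$ on $\omega$, and write $A^Y=A\cap\bigcup_{n\in Y}I_n$. The family $\{A^Y:A\in W,Y\in E\}$ is closed under finite intersections. By $(a)$ its members have size $\lambda$, and by $(b)$ it generates an ultrafilter $W^*$. So $W^*$ is uniform, and clearly $W\subseteq W^*$. Letting $A$ range over a base of $W$, we get $\Ch(W^*)\leq\chi\cdot2^{\aleph_0}=\chi$.

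Suppose that $W^*$ has a base of size less than $\chi$. We may assume that it consists of sets of the form $A^Y$. By the $\lambda^+$-cc, the sets $A$ which occur here are contained in a ground model family $\mathcal{A}\subseteq W$ of size less than $\chi$. This family is not a base of $W$, so there is $B\in W$ such that $A\setminus B$ is unbounded for every $A\in\mathcal{A}$. By $(a)$, the set $A^Y\setminus B=(A\setminus B)^Y$ has size $\lambda$ for all $A\in\mathcal{A}$ and $Y\in E$. As $B\in W^*$, this is a contradiction.

\qedref{prikry}

We can now prove the theorem of \cite{GMS}, with the measurable cardinals omitted from its hypothesis.

\begin{theorem}
\label{mt} The main theorem. \newline
Let $\lambda$ be supercompact, and let $\chi_i>\lambda$ be regular for every $i<i(*)$. \newline
Then in some forcing extension $\lambda$ is a strong limit cardinal of cofinality $\omega$, all the regular cardinals above $\lambda$ are still regular, and $\{\chi_i:i<i(*)\}\subseteq\Sp(\lambda)$.
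\end{theorem}

\pf
Make $\lambda$ indestructible by a forcing of size $\lambda$. This preserves the regular cardinals above $\lambda$, and the GCH above $\lambda$ if it holds. In that case let $\theta>\lambda$ be a regular cardinal which bounds the $\chi_i$-s, and let $\CC$ be Cohen forcing. Otherwise, obtain $\theta$ above the $\chi_i$-s and a coding forcing $\CC$ from Claim \ref{nogch}.

Force with $\PP_\delta\times\CC$ of Theorem \ref{many}. Cofinalities are preserved, and each $\chi_i$ becomes the character of a normal measure on $\lambda$. Now apply Prikry forcing with any one normal measure. It makes $\lambda$ a strong limit cardinal of cofinality $\omega$, and preserves the regular cardinals above $\lambda$. By Claim \ref{prikry}, $\chi_i\in\Sp(\lambda)$ for every $i<i(*)$.

\qedref{mt}

Under the GCH above $\lambda$, counting nice names shows that $2^\lambda=\theta$ in the final model. So every regular cardinal in $(\lambda,2^\lambda]$ is a character there.

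The last claim is needed only for ground models in which the GCH fails above $\lambda$. Cohen forcing may then collapse some $\chi_i\leq2^\lambda$, so we thin it out, imitating the familiar forcing of a coherent Suslin tree. We quote two more theorems. By Solovay \cite{So}, if $\lambda$ is supercompact then $\rho^{<\lambda}=\rho$ for every regular $\rho\geq\lambda$, and $2^\nu=\nu^+$ for every singular strong limit $\nu>\lambda$. By Shelah (see \cite[Theorem 2.23]{AM}), if $\nu>\cf(\nu)>\omega$ then $\nu$ is the limit of an increasing continuous sequence of cardinals $\langle\nu_i:i<\cf(\nu)\rangle$ such that $\prod_i\nu_i^+$ has a cofinal subset of size $\nu^+$ modulo the bounded ideal.

\begin{claim}
\label{nogch} Dispensing with the GCH. \newline
Let $\lambda$ be indestructibly supercompact, and $\theta$ a strong limit cardinal of cofinality $\lambda^+$. \newline
Then after some $\lambda$-directed closed $\lambda^+$-cc forcing $\mathbb{A}$ (which thus keeps $\lambda$ indestructible) we have $\theta^\lambda=\theta$, $2^\theta=\theta^+$, and there is a coding forcing.
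\end{claim}

\pf
Let $\mathcal{S}$ be $[\theta]^{\leq\lambda}$ of the ground model. A condition in $\mathbb{A}$ is a matrix $p:u^p\times a^p\to2$, where $u^p\subseteq\mathcal{S}$ and $a^p\subseteq\theta$ are non-empty and of size less than $\lambda$. Let $p\leq q$ iff $p\subseteq q$, and $q(S,\xi)=q(S',\xi)$ whenever $S,S'\in u^p$ and $\xi\in S\cap S'\cap(a^q\setminus a^p)$. Taking unions shows that $\mathbb{A}$ is $\lambda$-directed closed. The row $S$ of the generic matrix, restricted to $S$, is a function $c_S:S\to2$. Any two of these functions disagree at fewer than $\lambda$ points. Let $\CC$ consist of the functions $t$ into $2$ such that, for some $S\in\mathcal{S}$ including $\dom(t)$, $t$ disagrees with $c_S$ at fewer than $\lambda$ points. Clause \ref{coding}$(\aleph)$ is immediate.

We show that $\mathbb{A}*\dot{\CC}$ is $\lambda^+$-cc. The conditions $(p,\dot c_S)$ with $S\in u^p$ are dense. Indeed, given $(p,\dot t)$, we may assume that for some $S\in u^p$ and $e\subseteq a^p$, $p$ forces that $\dom(\dot t)\subseteq S$ and that $\dot t$ disagrees with $\dot c_S$ exactly on $e$. Add to $p$ a new row $S'\supseteq S$, obtained from the row $S$ by changing the digits on $e$. This forces $\dot t\subseteq\dot c_{S'}$.

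Let $(p_i,\dot c_{S_i})$, for $i<\lambda^+$, be such conditions. We may assume that the sets $u^{p_i}$ and $a^{p_i}$ form $\Delta$-systems with roots $u$ and $a$, and that $p_i\rest(u\times a)$ and $p_i(S_i,\cdot)\rest a$ do not depend on $i$. As $|\bigcup u|\leq\lambda$, we may also assume that each $a^{p_i}\setminus a$ misses $\bigcup u$. Let $\tau=p_0(S_0,\cdot)\cup p_1(S_1,\cdot)$. Complete $p_0\cup p_1$ to a matrix $q$ by writing $\tau(\xi)$ in every missing place $(S,\xi)$. If $k<2$, $S\in u^{p_k}$ and $\xi\in S\cap(a^q\setminus a^{p_k})$, then $S\notin u$, so $q(S,\xi)=\tau(\xi)$. Hence $q$ is above $p_0$ and $p_1$, and it forces that $c_{S_0}$ and $c_{S_1}$ agree. This proves the chain condition.

Since $|\mathbb{A}|=\theta$, the equations $\theta^\lambda=\theta$ and $2^\theta=\theta^+$ persist in $\V^{\mathbb{A}}$. In that model $\CC$ is $\lambda^+$-cc and $\PP_\alpha$ is $\lambda^+$-Knaster, so $\PP_\alpha\times\CC$ is $\lambda^+$-cc as well as $\lambda$-closed. A nice name in this product involves at most $\lambda$ members of $\CC$. By the chain condition of $\mathbb{A}$, their domains are included in one $S\in\mathcal{S}$. The value of the name is then computed from $G_\alpha$ and $c\rest S$, and by density $c\rest S\in\CC\subseteq\V^{\mathbb{A}}$. This proves \ref{coding}$(\gimel)$.

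Each $S\in\mathcal{S}$ is the domain of at most $\lambda$ members of $\CC$. So for \ref{coding}$(\beth)$ it suffices to prove, in the ground model and by induction on the cardinal $\nu\geq\lambda$, that the cofinality of $([\nu]^{\leq\lambda},\subseteq)$ is at most $\nu^+$, and at most $\nu$ if $\cf(\nu)>\lambda$. The case $\nu=\lambda$ is trivial. For $\nu>\lambda$, the induction hypothesis gives $\nu$ members of $[\nu]^{\leq\lambda}$ such that every bounded member is included in one of them. If $\cf(\nu)>\lambda$, they suffice. If $\cf(\nu)<\lambda$, take the unions of $\cf(\nu)$ of them; there are at most $\nu^+$ such unions, by Solovay's theorem.

If $\cf(\nu)=\lambda$, take $\langle\nu_i:i<\lambda\rangle$ above $\lambda$ and a cofinal family $\mathcal{G}$ from Shelah's theorem. Let $\{S_{i,\beta}:\beta<\nu_i^+\}$ be cofinal in $[\nu_i]^{\leq\lambda}$. For $g\in\mathcal{G}$, list $\{S_{i,\beta}:\beta\leq g(i)\}$ as $\{S^g_{i,\gamma}:\gamma<\nu_i\}$. Given $S\in[\nu]^{\leq\lambda}$, there are $g\in\mathcal{G}$ and ordinals $\gamma_i<\nu_i$ such that $S\cap\nu_i\subseteq S^g_{i,\gamma_i}$ for all large $i$. By Fodor's lemma there is $k<\lambda$ with $\gamma_i<\nu_k$ for unboundedly many $i$. Thus $S$ is included in
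$$
T_{g,k}=\bigcup\{S^g_{i,\gamma}:k<i<\lambda,\ \gamma<\nu_k\}.
$$
There are at most $\nu^+$ sets $T_{g,k}$, each of size less than $\nu$. Applying the induction hypothesis to each of them completes the proof.

\qedref{nogch}

In our model $2^\lambda$ is already large while $\lambda$ is measurable, so the GCH fails below $\lambda$. The model of \cite{GMS} keeps it, at the price of collapsing cardinals. One may try to combine the two advantages:

\begin{question}
\label{both} Assume the GCH, and let $\lambda$ be supercompact. Can the conclusion of Theorem \ref{mt} always be forced while preserving the GCH below $\lambda$?
\end{question}

\end{document}
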